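\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=magenta]{hyperref}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem*{introthm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\YY}{{\mathbb Y}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\ahat}{\widehat{\alpha}}
\newcommand{\Nguyen}{Nguy\~{\^e}n}

\begin{document}

\title{A short proof of Chudnovsky's Conjecture and the Harbourne-Huneke containment for general points}
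\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chudnovsky's Conjecture, Waldschmidt Constant, Ideals of Points, Symbolic Powers, Containment Problem, Harbourne-Huneke Conjecture}
\subjclass[2020]{14N20, 13F20, 14C20}

\begin{abstract}
Bisui and \Nguyen{} proved the stable Harbourne-Huneke containment, and with it Chudnovsky's conjecture, for any number of general points in $\PP^N$. We give a short proof of their theorem, valid in every dimension and every characteristic. The lower bound on the Waldschmidt constant that the theorem requires comes from one induction on $N$, in which the points are placed on parallel hyperplanes. The proof uses no Cremona transformations and assumes no previously settled case of the theorem.
\end{abstract}
\maketitle

\section{Introduction} \label{sec.intro}

Let $\XX$ be a finite set of points in $\PP^N$, and let $\alpha_m(\XX)$ be the least degree of a hypersurface having multiplicity at least $m$ at each of them. Lower bounds for this number enter both Nagata's solution of Hilbert's fourteenth problem and the Schwarz lemma in several complex variables. Over $\CC$, Waldschmidt \cite{Wal77} and Skoda \cite{Sko77} showed that $\alpha_m(\XX)/m \geqslant \alpha_1(\XX)/N$, and Chudnovsky \cite{Chu81} proposed a sharper bound. If $I$ is the ideal of $\XX$, then $\alpha_m(\XX)$ is the initial degree $\alpha(I^{(m)})$ of the $m$-th symbolic power, and his proposal reads as follows.

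\begin{conjecture}[Chudnovsky] \label{conj.chud}
The ideal $I$ of a finite set of points in $\PP^N$ satisfies
$$\frac{\alpha(I^{(m)})}{m} \geqslant \frac{\alpha(I)+N-1}{N} \quad \text{for all } m \geqslant 1.$$
\end{conjecture}

Such bounds can be read off from containments of ideals. The bound of Waldschmidt and Skoda follows from the containment $I^{(Nr)} \subseteq I^r$ of \cite{ELS01, HoHu02}. Harbourne and Huneke \cite{HaHu13} conjectured refinements involving the homogeneous maximal ideal $\mm$, the first of which implies Conjecture \ref{conj.chud}. For points, their stable form is the following.

\begin{conjecture}[Stable Harbourne-Huneke containment] \label{conj.HH}
The ideal $I$ of a finite set of points in $\PP^N$ satisfies, for all large $r$,
$$(1) \quad I^{(Nr)} \subseteq \mm^{(N-1)r} I^r \qquad \text{and} \qquad (2) \quad I^{(Nr-N+1)} \subseteq \mm^{(N-1)(r-1)} I^r.$$
\end{conjecture}

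For general points, (1) was established in $\PP^2$ \cite{HaHu13}, in $\PP^3$ \cite{Dum12, Dum15}, for at most $N+3$ points \cite{NT19}, and for sufficiently many points \cite{BGHN22}. Bisui and \Nguyen{} \cite[Theorems 5.2 and 5.4, Remark 5.3]{BN24} then settled both conjectures for any number of general points. The core of their work is the inequality
\begin{equation} \label{eq.key}
\ahat(I) > \frac{\reg(I)+N-1}{N}
\end{equation}
for the Waldschmidt constant of $s \geqslant N+4$ generic points, $N \geqslant 4$. They obtain it from a Cremona reduction process, separate computations in dimensions $4$ to $8$, an induction on $N$ for an intermediate range of $s$, and the results of \cite{BGHN22} for large $s$.

Conjecture \ref{conj.chud}, and the more general conjecture of Demailly, have recently been proved for all finite sets by H\`a and Sivakumar \cite{HS26} in characteristic zero, and by Pokora and Szemberg \cite{PS26} in positive characteristic. Bisui, H\`a and Mahato \cite{BHM26} proved that $I^{(Nr)} \subseteq \mm^r I^r$ for $N \geqslant 2$ in characteristic zero. These results do not give (1) when $N \geqslant 3$. Malara \cite{Mal26} showed that general points satisfy (1) for every $r \geqslant 1$. His proof combines Demailly's inequality with \eqref{eq.key} and with the known cases $N \leqslant 3$ and $s \leqslant N+3$, so it rests on the computations of \cite{BN24}.

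The purpose of this paper is to replace those computations, and the earlier cases, by one elementary induction.

\begin{introthm*}[Theorem \ref{thm.bound}]
Let $N \geqslant 2$ and $d \geqslant 3$. Some set of $\binom{N+d-1}{N}+1$ points in $\PP^N$ has Waldschmidt constant greater than $1+d/N$.
\end{introthm*}

From this we deduce the theorem of Bisui and \Nguyen{}, together with Malara's improvement. Apart from textbook material, we quote only two classical facts on arbitrary sets of points, Theorems \ref{thm.HH} and \ref{thm.reg}.

\begin{introthm*}[Theorems \ref{thm.first}, \ref{thm.chud} and \ref{thm.second}]
Fix an algebraically closed field and integers $N, s \geqslant 1$. There are a constant $r(s,N)$ and a dense open family of sets of $s$ points in $\PP^N$ such that the ideal of every member of the family satisfies \textup{(1)} for all $r \geqslant 1$, \textup{(2)} for all $r \geqslant r(s,N)$, and Chudnovsky's Conjecture.
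\end{introthm*}

Our tool, Lemma \ref{lem.slice}, is a weighted form of a bound of Dumnicki, Szemberg and Szpond \cite[Theorem 4.1]{DSS18}, and it has a direct proof of a few lines. The idea of distributing points among hyperplanes is also found in \cite{DTG17}. The closest precedent for our induction is \cite[Lemma 4.9]{BN24}, which uses two hyperplanes and is confined to $d \leqslant N$. What is new here is the choice of $\lfloor d/N \rfloor+2$ hyperplanes, all but one carrying the same number of points. With this choice the same inductive step works for small and large $d$. To pass from one set of points to general points we fix a single symbolic power, as in \cite{Mal26}, but we do not need Demailly's inequality.

Section \ref{sec.prel} fixes notation and reduces the containments to bounds on degrees. Section \ref{sec.slice} proves the slicing lemma and treats the initial cases. Section \ref{sec.bound} carries out the induction, and Section \ref{sec.general} draws the consequences for general points.

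\section{Preliminaries} \label{sec.prel}

Throughout, $\kk$ is an algebraically closed field of any characteristic, $S = \kk[x_0, \dots, x_N]$ and $\mm = (x_0, \dots, x_N)$. The letter $I$ denotes the ideal of a nonempty finite set $\XX \subset \PP^N$. If $\pp_1, \dots, \pp_s$ are the ideals of its points, then $I^{(m)} = \pp_1^m \cap \dots \cap \pp_s^m$. When $N=1$ the ideal $I$ is principal and both conjectures are trivial.

A property holds for \emph{general} sets of $s$ points if it holds on a nonempty open subset of the irreducible variety of $s$-tuples of distinct points. The map from $(\PP^N)^s$ onto the Chow variety of $0$-cycles of degree $s$ is finite, so this agrees with the definition in \cite{BN24}. General points are in \emph{linearly general position}, meaning that any $N+1$ or fewer of them are linearly independent. They also impose independent conditions on forms of degree $d$ whenever $s \leqslant \binom{N+d}{N}$.

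\begin{definition}
The \emph{Waldschmidt constant} of $\XX$ is
$$\ahat(\XX) = \ahat(I) = \lim_{m \to \infty} \frac{\alpha(I^{(m)})}{m} = \inf_{m \geqslant 1} \frac{\alpha(I^{(m)})}{m}$$
(see \cite[Lemma 2.3.1]{BH10}). We write $w_N(s)$ for the supremum of $\ahat(\XX)$ over all sets $\XX$ of $s$ points in $\PP^N$.
\end{definition}

Thus a nonzero form with multiplicity at least $m$ on $\XX$ has degree at least $m\,\ahat(\XX)$. If $\XX$ lies in an affine chart, we may use polynomials on that chart in place of forms. The function $w_N$ is nondecreasing, $1 \leqslant w_N(s) \leqslant s$, and $w_1(s) = s$.

These are the two results that we quote.

\begin{theorem}[{\cite[Theorem 1.1(a)]{HoHu02}; see also \cite{ELS01}}] \label{thm.HH}
For every finite set in $\PP^N$ and all $m, r \geqslant 1$, we have $I^{(r(m+N-1))} \subseteq (I^{(m)})^r$.
\end{theorem}

\begin{theorem}[{\cite{GGP95, Cha97}; see also \cite{CH03}}] \label{thm.reg}
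For every finite set in $\PP^N$ and all $r \geqslant 1$, we have $\reg(I^r) \leqslant r \reg(I)$.
\end{theorem}

The first lets us pass from one example to general points. The argument follows \cite[Section 4]{Mal26}, with Theorem \ref{thm.HH} in place of Demailly's inequality; see also \cite{Bae18} on semicontinuity of $\ahat$.

\begin{lemma} \label{lem.open}
If $w_N(s) > c$, then $\ahat(\XX) > c$ for a general set $\XX$ of $s$ points in $\PP^N$.
\end{lemma}

\begin{proof}
Choose a set $\XX_0$ of $s$ points with $a = \ahat(\XX_0) > c$, and then $m$ with $ma/(m+N-1) > c$. The condition $\alpha(I^{(m)}) \geqslant ma$ says that $I^{(m)}$ is zero in degree $\lceil ma \rceil - 1$. This is the injectivity of a matrix whose entries are polynomials in the coordinates of the points. So the condition is open, and $\XX_0$ satisfies it. For every $\XX$ that satisfies it, Theorem \ref{thm.HH} gives $\alpha(I^{(r(m+N-1))}) \geqslant rma$ for all $r$. Hence $\ahat(\XX) \geqslant ma/(m+N-1) > c$.
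\end{proof}

The second yields the usual degree criterion for containment, which goes back to \cite[Lemma 2.3.4]{BH10} and \cite{HaHu13}.

\begin{lemma} \label{lem.degree}
Suppose that $\XX$ imposes independent conditions on forms of degree $d$. Then $I$ is generated in degrees at most $d+1$. Moreover, let $F \in I^{(m)}$ be a form of degree $t$, where $m \geqslant r \geqslant 1$.
\begin{enumerate}[\upshape (a)]
\item If $t \geqslant r(d+1)$ and $I$ is generated in degrees at most $e \leqslant d+1$, then $F \in \mm^{t-re} I^r$.
\item If $t \geqslant m+rd$, then $F \in \mm^{m-r} I^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis means that $\reg(I) \leqslant d+1$, which bounds the degrees of the generators. By Theorem \ref{thm.reg}, the ideal $I^r$ agrees with its saturation $I^{(r)}$ in degrees at least $r(d+1)$. So in (a) we have $F \in I^r$, and $I^r$ is generated in degrees at most $re$. Part (b) follows from (a) with $e = d+1$.
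\end{proof}

Both containments in Conjecture \ref{conj.HH} have the shape $I^{(m)} \subseteq \mm^{m-r} I^r$, with $m = Nr$ in (1) and $m = N(r-1)+1$ in (2).

\section{Slicing by Hyperplanes and Lower Bounds in the Initial Cases} \label{sec.slice}

We build sets in $\PP^N$ by stacking sets in $\PP^{N-1}$. In the next lemma, a variant of \cite[Theorem 4.1]{DSS18}, we call the $s_i$ the \emph{slices} and the $\lambda_i$ their \emph{weights}.

\begin{lemma} \label{lem.slice}
Let $N \geqslant 2$, let $s_1, \dots, s_n$ be positive integers, and let $\lambda_1, \dots, \lambda_n \in [0,1]$ with $\lambda_n < 1$. If
$$\sum_{i=1}^n \frac{\lambda_i}{w_{N-1}(s_i)} < 1, \qquad \text{then} \qquad w_N(s_1 + \dots + s_n) > \lambda_1 + \dots + \lambda_n.$$
\end{lemma}

\begin{proof}
As the hypothesis is strict, we may increase $\lambda_n$ slightly and still find sets $\YY_i \subset \AA^{N-1}$ of $s_i$ points with $\sum \lambda_i/\ahat(\YY_i) \leqslant 1$. Choose distinct $c_1, \dots, c_n \in \kk$ and put
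$$\XX = \bigcup_{i=1}^n \YY_i \times \{c_i\} \subset \AA^N.$$
It suffices to show that $\ahat(\XX) \geqslant \sum \lambda_i$ for the new weights.

Let $f$ be a nonzero polynomial with multiplicity at least $m$ on $\XX$. Write $f = g \prod (x_N - c_i)^{t_i}$, where no $x_N - c_i$ divides $g$. The restriction of $g$ to the hyperplane $x_N = c_i$ is nonzero and has multiplicity at least $m - t_i$ on $\YY_i$. Hence $\deg g \geqslant (m - t_i)\,\ahat(\YY_i)$, which is also trivially true when $t_i \geqslant m$. Multiplying by $\lambda_i/\ahat(\YY_i)$ and summing gives $\deg g \geqslant \sum \lambda_i (m - t_i)$. Since $\lambda_i \leqslant 1$, we get
$$\deg f = \deg g + \sum t_i \geqslant m \sum \lambda_i. \qedhere$$
\end{proof}

The induction starts from two well-known bounds (see \cite{NT19} for the first and \cite{Nag60} for the second). Both follow from B\'ezout's theorem.

\begin{lemma} \label{lem.rnc}
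If $\XX$ consists of $s \leqslant N+2$ points of $\PP^N$ in linearly general position, then $\ahat(\XX) \geqslant s/N$.
\end{lemma}

\begin{proof}
Let $F \in I^{(m)}$ be a nonzero form. Enlarge $\XX$ to $N+3$ points in linearly general position, with $F$ nonzero at one of the new points. These points lie on a rational normal curve of degree $N$, on which $F$ does not vanish identically. Hence $N \deg F \geqslant sm$.
\end{proof}

\begin{lemma} \label{lem.seven}
We have $w_2(7) \geqslant 21/8 > 5/2$.
\end{lemma}

\begin{proof}
Take $P_1, \dots, P_7 \in \PP^2$ with no three on a line and no six on a conic. Counting conditions, there is a cubic $C_i$ through all seven points that is singular at $P_i$. It is reduced and irreducible, since otherwise its multiplicities at the seven points would sum to at most $7$. So $P_i$ is a double point of $C_i$ and its only singular point. Thus the $C_i$ are distinct, and their product has degree $21$ and multiplicity $8$ at each point.

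Suppose that a nonzero form $F \in I^{(m)}$ has $8 \deg F < 21m$, and take such a pair $(F,m)$ with $\deg F$ least. Then $3 \deg F < 8m$, so every $C_i$ divides $F$. The pair $(F/C_1 \cdots C_7,\ m-8)$ satisfies the same inequality, a contradiction.
\end{proof}

\begin{lemma} \label{lem.small}
The following inequalities hold.
\begin{enumerate}[\upshape (a)]
\item $w_2\big((q+1)^2+2\big) > q+1$ and $w_2\big((q+2)^2\big) > q+\frac32$ for all integers $q \geqslant 1$.
\item $w_3(11) > 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem.slice}. For the first inequality, take one slice $q+2$ and $q$ slices $q+1$, all of weight $1$, and a slice $1$ of weight $0$; here $\frac{1}{q+2} + \frac{q}{q+1} < 1$. For the second, take $q+2$ slices $q+2$ with weights $1, \dots, 1, \frac12$. For (b), take the slices $6, 4, 1$ with weights $1, 1, 0$; here $w_2(6) > 2$ by (a), and $w_2(4) \geqslant 2$ by Lemma \ref{lem.rnc}.
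\end{proof}

\section{Lower Bound for the Waldschmidt Constant} \label{sec.bound}

Put
$$\sigma(N,d) = \binom{N+d-1}{N}+1.$$
If $\sigma(N,d) \leqslant s \leqslant \binom{N+d}{N}$, then the ideal of $s$ general points has regularity $d+1$, and the right-hand side of \eqref{eq.key} is $1+d/N$.

\begin{theorem} \label{thm.bound}
For all $N \geqslant 2$ and $d \geqslant 3$,
$$w_N\big(\sigma(N,d)\big) > 1 + \frac{d}{N}.$$
\end{theorem}

\begin{proof}
We use induction on $N$. Write $d = qN + \ell$ with $0 \leqslant \ell < N$.

Let $N = 2$. The case $d = 3$ is Lemma \ref{lem.seven}. If $d \geqslant 4$, then $q \geqslant 2$, and Lemma \ref{lem.small}(a) applies because
$$\sigma(2,2q) - \big((q+1)^2+2\big) = \sigma(2,2q+1) - (q+2)^2 = (q-2)(q+1) \geqslant 0.$$

Let $N \geqslant 3$. The case $N = d = 3$ is Lemma \ref{lem.small}(b). In every other case the number
$$j = d - q = q(N-1) + \ell$$
is at least $3$. Put $u_i = \sigma(N-1,i)$, so that $2 = u_1 < u_2 < \cdots$. Pascal's rule gives $\sigma(N,d) = 1 + \sum_{i=1}^d (u_i - 1)$. Each of the $q$ terms with $i > j$ is at least $u_j$. Keeping these and the three terms $i = 1,\, j-1,\, j$, we find
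\begin{equation} \label{eq.count}
\sigma(N,d) \geqslant (q+1)\,u_j + u_{j-1}.
\end{equation}
By induction,
$$w_{N-1}(u_j) > \frac{N+j-1}{N-1} \qquad \text{and} \qquad w_{N-1}(u_{j-1}) \geqslant \frac{N+j-2}{N-1},$$
where for $j = 3$ the second inequality is Lemma \ref{lem.rnc}, since $u_2 = N+1$. Take $q+1$ slices $u_j$ of weight $1$ and one slice $u_{j-1}$ of weight $\ell/N$. As $\frac{N-1}{N} \leqslant \frac{N+j-2}{N+j-1}$, we have
$$\frac{q+1}{w_{N-1}(u_j)} + \frac{\ell/N}{w_{N-1}(u_{j-1})} < \frac{(q+1)(N-1)}{N+j-1} + \frac{\ell}{N+j-1} = 1.$$
Lemma \ref{lem.slice} and \eqref{eq.count} now give $w_N(\sigma(N,d)) > q + 1 + \ell/N = 1 + d/N$.
\end{proof}

\section{Containments and Chudnovsky's Conjecture for General Points} \label{sec.general}

Fix $N \geqslant 2$ and $s \geqslant 1$, and let $d$ be the least positive integer with $s \leqslant \binom{N+d}{N}$. A general set of $s$ points then satisfies the hypothesis of Lemma \ref{lem.degree}, and $s \geqslant \sigma(N,d)$ if $d \geqslant 2$. We first dispose of $d = 1$.

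\begin{lemma} \label{lem.independent}
If the points of $\XX$ are linearly independent, then $I^{(m)} \subseteq \mm^{m-r} I^r$ whenever $r \geqslant 1$ and $m > N(r-1)$.
\end{lemma}

\begin{proof}
We may take $\XX$ to be the first $s$ coordinate points, so that $I^{(m)}$ is a monomial ideal. Write a monomial of $I^{(m)}$ as $yz$, where $y$ involves only $x_s, \dots, x_N$ and $z$ only $x_0, \dots, x_{s-1}$. Let $b = \deg y$. The variables of $y$ lie in $I$, and $\deg(yz) \geqslant m \geqslant r$, so we are done if $b \geqslant r$.

If $b < r$, then $z \in I^{(m-b)}$, that is, $\deg z - \deg_{x_i} z \geqslant m-b$ for all $i < s$. Summing gives $(s-1)\deg z \geqslant s(m-b)$. As $s - 1 \leqslant N$, it follows that
$$\deg z - (m-b) \geqslant \frac{m-b}{N} > r - b - 1.$$
So $\deg z \geqslant (m-b) + (r-b)$, and Lemma \ref{lem.degree}(b) with $d = 1$ gives $z \in \mm^{m-r} I^{r-b}$. Finally, $y \in I^b$.
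\end{proof}

\begin{theorem} \label{thm.first}
The ideal of a general set of $s$ points in $\PP^N$ satisfies $I^{(Nr)} \subseteq \mm^{(N-1)r} I^r$ for all $r \geqslant 1$, on an open set that does not depend on $r$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.independent} we may assume that $d \geqslant 2$. Then a general $\XX$ satisfies
\begin{equation} \label{eq.weak}
\ahat(\XX) \geqslant 1 + \frac{d}{N}.
\end{equation}
For $d = 2$ this is Lemma \ref{lem.rnc}, applied to $N+2$ of the points. For $d \geqslant 3$ it follows from Theorem \ref{thm.bound} and Lemma \ref{lem.open}. Hence every nonzero form in $I^{(Nr)}$ has degree at least $Nr + rd$, and Lemma \ref{lem.degree}(b) applies.
\end{proof}

\begin{theorem} \label{thm.chud}
A general set of $s$ points in $\PP^N$ satisfies Chudnovsky's Conjecture.
\end{theorem}

\begin{proof}
Theorem \ref{thm.first} gives $\alpha(I^{(Nr)}) \geqslant r(\alpha(I) + N - 1)$ for all $r$. Therefore $\ahat(I) \geqslant (\alpha(I)+N-1)/N$, and $\ahat(I)$ is the infimum of the ratios $\alpha(I^{(m)})/m$.
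\end{proof}

It remains to prove the second containment of Conjecture \ref{conj.HH}. For small $s$ we use the following classical fact (see \cite{GL88}), and we include a proof that is independent of the characteristic.

\begin{lemma} \label{lem.quadrics}
If $N+2 \leqslant s \leqslant 2N$, then the ideal of $s$ general points in $\PP^N$ is generated by quadrics.
\end{lemma}

\begin{proof}
Let $\XX_0 \subset \AA^N$ consist of the origin, the unit vectors $e_1, \dots, e_N$, and the points $e_1 + e_i$ for $2 \leqslant i \leqslant s-N$. The $s$ functions $1, x_1, \dots, x_N, x_1x_2, \dots, x_1x_{s-N}$ have a unitriangular evaluation matrix on $\XX_0$, so $\XX_0$ imposes independent conditions on quadrics. Its ideal contains $x_i^2 - x_0x_i$ for $1 \leqslant i \leqslant N$, and all $x_ix_j$ with $1 \leqslant i < j \leqslant N$ other than $x_1x_2, \dots, x_1x_{s-N}$. Modulo these quadrics, $S_3$ is spanned by the cubic homogenizations of the same $s$ functions. Thus $S_1 I_2$ has codimension at most $s$ in $S_3$ for $\XX_0$.

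Over the sets that impose independent conditions on quadrics, the spaces $I_2$ form a vector bundle, so $\dim S_1I_2$ is lower semicontinuous. For general $\XX$, the space $S_1I_2$ therefore has codimension at most $s$ and equals $I_3$. Since $I$ has no linear forms and is generated in degrees at most $3$, the lemma follows.
\end{proof}

\begin{theorem} \label{thm.second}
There is a constant $r(s,N)$ such that the ideal of a general set of $s$ points in $\PP^N$ satisfies $I^{(Nr-N+1)} \subseteq \mm^{(N-1)(r-1)} I^r$ for all $r \geqslant r(s,N)$, on an open set that does not depend on $r$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.independent} we may assume that $d \geqslant 2$. Put $m = N(r-1)+1$ and let $F \in I^{(m)}$ be a nonzero form. We must show that $F \in \mm^{m-r} I^r$.

Suppose first that $w_N(s) > 1 + d/N$. By Lemma \ref{lem.open} there is an $\varepsilon > 0$ such that $\ahat(\XX) > 1 + d/N + \varepsilon$ for general $\XX$. Then $\deg F \geqslant m + (r-1)d + \varepsilon r$, and Lemma \ref{lem.degree}(b) applies for all $r \geqslant d/\varepsilon$.

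This covers $d \geqslant 3$ by Theorem \ref{thm.bound}, and six points in $\PP^2$ by Lemma \ref{lem.small}(a). It also covers $d = 2$ when $N \geqslant 3$ and $s \geqslant 2N+1$. Indeed, take the slices $N+1$ and $N$ with weights $1$ and $2/N$. By Lemma \ref{lem.rnc}, the sum in Lemma \ref{lem.slice} is at most $\frac{N-1}{N+1} + \frac{2(N-1)}{N^2} < 1$, so $w_N(2N+1) > 1 + 2/N$.

In the two cases that remain we have $d = 2$, and \eqref{eq.weak} gives $\deg F > m + 2(r-1)$.
\begin{itemize}
\item Let $s \leqslant 2N$ and $r \geqslant 2$. Then $\deg F \geqslant m + 2r - 1 \geqslant 3r$. Lemma \ref{lem.quadrics} and Lemma \ref{lem.degree}(a) with $e = 2$ give $F \in \mm^{m-1} I^r \subseteq \mm^{m-r} I^r$.
\item Let $N = 2$ and $s = 5$, so that $m = 2r-1$. If $\deg F \geqslant m + 2r$, then Lemma \ref{lem.degree}(b) applies. Otherwise $\deg F = 2m$. Let $Q$ be the smooth conic through $\XX$, and write $F = Q^bG$ with $Q \nmid G$. Then $b \leqslant m$, and B\'ezout's theorem gives $4(m-b) \geqslant 5(m-b)$. So $F$ is a scalar multiple of $Q^m \in \mm^{m-r} I^r$. \qedhere
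\end{itemize}
\end{proof}

\begin{remark}
Along the way we have obtained \eqref{eq.key} on a dense open set whenever $N \geqslant 3$ and $s \geqslant 2N+1$, or $N = 2$ and $s \geqslant 6$. The inequality is proved in \cite[Theorem 4.10]{BN24} for $N+4 \leqslant s \leqslant 2N$ as well. We neither use nor reprove it in that range, where Lemma \ref{lem.quadrics} makes it unnecessary. To our knowledge, containment (1) is still open for arbitrary finite sets in $\PP^N$ with $N \geqslant 3$; see \cite{BHM26}.
\end{remark}

\end{document}
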